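\documentclass[10pt]{article}
\usepackage{mathpazo,amsmath,amsthm,amssymb,cite}
\usepackage[margin=1.15in]{geometry}
\usepackage[small]{titlesec}
\titleformat{\section}{\large\scshape}{\thesection.}{1em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}

\title{\scshape Well-Quasi-Order for Hereditary Classes of Bounded Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Labelled well-quasi-order is known to be decidable for graph classes of bounded clique-width. We prove that ordinary well-quasi-order under induced subgraphs is also decidable, for every hereditary class of bounded clique-width given by finitely many forbidden induced subgraphs or by a monadic second-order sentence. The proof shows that if such a class has an infinite antichain, then it has one of an explicit periodic form and of bounded linear clique-width.
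\end{abstract}

\section{Introduction}

Well-quasi-order and bounded clique-width are two of the usual ways of saying that a hereditary class of graphs is well behaved, and much work has gone into comparing them~\cite{DRT,LRZ,DLP,Lopez,DL,DMT}. A set of graphs is \emph{well-quasi-ordered (wqo)} if it contains no infinite antichain in the induced subgraph order. Our subject is the problem of recognising this property: given finitely many graphs, can one decide whether the class avoiding them is wqo? Questions of this kind are discussed by Cherlin~\cite{Cherlin} and by Huczynska and Ru\v{s}kuc~\cite{HR}. They have been answered for the subgraph order by Ding~\cite{Ding}, and for the factor order on words by Atminas, Lozin, and Moshkov~\cite{ALM}. For induced subgraphs, the classes with one forbidden graph have been classified~\cite{Damaschke}, as have most of those with two~\cite{KL,DLP}.

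The \emph{linear clique-width} of a graph is the least number of labels with which it can be built by inserting labelled vertices one at a time, joining all vertices of one label to all vertices of another, and merging labels. For \emph{clique-width}, disjoint unions of labelled graphs are also permitted. We use three further notions.
\begin{itemize}
\item A class is \emph{finitely defined} if it has finitely many minimal forbidden induced subgraphs.
\item A class is \emph{definable} if it consists of the finite graphs satisfying a sentence of counting monadic second-order logic (CMSO), in which one may quantify over sets of vertices and count modulo fixed integers. Finitely defined classes are definable.
\item A set of graphs is \emph{labelled wqo} if it remains wqo whenever its vertices are labelled from a wqo set and embeddings must send each vertex to one with an equal or greater label.
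\end{itemize}

Labelled wqo is now well understood. Building on Daligault, Rao, and Thomass\'e~\cite{DRT} and Lopez~\cite{Lopez}, Dumas and Lopez~\cite{DL} showed that it is decidable for finitely presented classes of bounded clique-width. Duron, M\"ahlmann, and Toru\'nczyk~\cite{DMT} proved that every hereditary labelled wqo class has bounded clique-width. These results do not decide ordinary wqo, which is strictly weaker even for finitely defined classes, as Brignall, Engen, and Vatter~\cite{BEV} showed. The difficulty is that without labels an embedding need not respect the way in which a graph was built.

Our starting point is the work of Brignall, Korpelainen, and Vatter~\cite{BKV}. They used the well-quasi-ordering of cographs to determine which classes of cographs have bounded linear clique-width, a result since extended in~\cite{BOV,BO}. They also pointed out that neither property implies the other: cographs are wqo and have unbounded linear clique-width, whereas the cycles have bounded linear clique-width and form an antichain. We show that the second example is typical. In the following statement, a \emph{coil} is a dense analogue of a path, and an \emph{anchored segment} is a piece of a periodic coil with at most four more vertices that mark its two ends. Both are defined in the next section.

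\begin{theorem}
\label{thm-main}
For a definable hereditary class $\C$ of clique-width at most $w$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\C$ is wqo,
\item[(b)] the graphs in $\C$ of linear clique-width at most $4^w+6$ are wqo,
\item[(c)] there is no periodic coil $X$ for which $\C$ contains arbitrarily long anchored $X$-segments.
\end{enumerate}
\end{theorem}

The proof also accounts for the gap between the two kinds of well-quasi-order: when $\C$ is wqo, its graphs are obtained from a labelled wqo set by lengthening periodic coils that have a free end. Moreover, only finitely many coils need to be examined, and this leads to an algorithm.

\begin{theorem}
\label{thm-decide}
There is an algorithm which, given a CMSO sentence defining a hereditary class of bounded clique-width, decides whether that class is wqo. In particular, wqo is decidable for finitely defined classes of bounded clique-width.
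\end{theorem}

No bound on the clique-width has to be supplied. We do not settle the decision problem for finitely defined classes of unbounded clique-width. Lozin, Razgon, and Zamaraev~\cite{LRZ} conjectured that no such class is wqo; under that conjecture, our algorithm certifies every finitely defined wqo class.

Several ideas come from earlier work. Marking both ends of a path is the classical way to make an antichain~\cite{Ding}. The name ``coil'', and the device of finding coils as shortest paths in an auxiliary digraph, come from the study of permutations by Bevan, Brignall, and Ru\v{s}kuc~\cite{BBR}. Comparing the loops of an automaton, as in Section~\ref{sec-converse}, goes back to~\cite{ALM}.

From now on a \emph{class} is hereditary and consists of finite graphs, and an \emph{embedding} is an isomorphism onto an induced subgraph. We write $A(u,v)\in\F$ for the adjacency of $u$ and $v$, and $[a,b]$ for an interval of integers. A vertex \emph{distinguishes} two other vertices if it is adjacent to exactly one of them.

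\section{Anchored Coils Yield Infinite Antichains}
\label{sec-antichains}

Let $\Sigma$ be a finite alphabet and let $D\colon\Sigma\times\Sigma\to\F$ be a function, called the \emph{decoder}. The \emph{coil} of a word $c_1\cdots c_n$ over $\Sigma$ is the graph on $[1,n]$ in which, for $i<j$,
\[
A(i,j)=
\begin{cases}
D(c_i,c_j)&\text{if $j>i+1$,}\\
D(c_i,c_j)+1&\text{if $j=i+1$.}
\end{cases}
\]
It is a \emph{$k$-coil} if $|\Sigma|\le k$. Thus a coil is a letter graph in the sense of Petkov\v{s}ek~\cite{Petkovsek} whose consecutive pairs have been complemented. The zero decoder gives paths.

A \emph{periodic coil} $X$ of period $p\ge2$ is the graph on $\Z$ defined in the same way by a word $(c_i)_{i\in\Z}$ with $c_{i+p}=c_i$. We then abbreviate $D(c_i,c_j)$ to $D(i,j)$. The period is part of the data and need not be minimal, and \emph{congruent} always means congruent modulo the period. Shifting the indices, or reversing them and transposing the decoder, gives a periodic coil with the same period and alphabet. An \emph{$X$-segment} in a graph is an embedded copy of the subgraph of $X$ induced by an interval $[a,b]$, and we name its vertices by the corresponding integers.

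\begin{observation}
\label{obs-twins}
If $i<i'$ are congruent, then $i-1$ and $i'+1$ both distinguish $i$ from $i'$, and no vertex of $X$ outside $[i-1,i'+1]$ does.
\end{observation}

Although the letters are not part of the graph, periodic coils are quite rigid.

\begin{proposition}
\label{prop-rigid}
For every periodic coil $X$ and every $\ell$ there is an $n$ with the following property. Every embedding $\varphi$ of an $n$-vertex $X$-segment into $X$ agrees, on some $\ell$ consecutive vertices, with an automorphism of $X$ of the form $i\mapsto s+i$ or $i\mapsto s-i$.
\end{proposition}
\begin{proof}
We may assume that $\ell\ge p$. Put $m=2\ell+2p$. For large $n$, the pigeonhole principle provides $4m+2$ subintervals of the segment, which we call windows, such that
\begin{itemize}
\item each window has $m$ vertices, and distinct windows are at distance at least $2$, and
\item the windows are translates of each other by multiples of $p$, and corresponding vertices have congruent images.
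\end{itemize}

Cut $\Z$ between two consecutive integers. We claim that fewer than $4m$ windows have images on both sides of the cut. Each such window contains vertices $i$ and $i+1$ with images on opposite sides. If there were $4m$ such windows, then in three of them the vertex $i$ would occupy the same place and have its image on the same side. Two of these three vertices, say $i<i'$, have images that are not next to the cut. By Observation~\ref{obs-twins}, $\varphi(i'+1)$ does not distinguish $\varphi(i)$ from $\varphi(i')$, while $i'+1$ does distinguish $i$ from $i'$. This contradiction proves the claim.

Take the window whose image has the least maximum, say $t$. Any other window with a vertex mapped below $t$ has images on both sides of the cut following $t$, and at most one window has a vertex mapped to $t+1$. Hence some window is mapped entirely above $t+1$. We therefore have windows $W$ and $W+\delta$, with $\delta>0$, whose images are separated by an integer. After reversing the target if necessary, the image of $W$ is the lower one. Let $D'$ be the decoder of the target. Comparing the pair $i,j+\delta$ with its image gives
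\begin{equation}
\label{eq-decoder}
D'(\varphi(i),\varphi(j))=D(i,j)\qquad\text{for all $i,j\in W$.}
\end{equation}
Since $A(i,i+1)\ne D(i,i+1)$, it follows that whenever $\varphi$ increases from one vertex of $W$ to the next, it increases by exactly $1$.

If $D(i,j)=D(j,i)$ for all $i$ and $j$, then the same reasoning applies to decreases. As $\varphi$ is injective, it has the form $i\mapsto s\pm i$ on all of $W$.

Otherwise, choose $i$ among the first $p$ vertices of $W$ and $j$ among the last $p$ with $D(i,j)\ne D(j,i)$. By~\eqref{eq-decoder} we must have $\varphi(j)\ge\varphi(i)-1$. The sequence $\varphi(i),\varphi(i+1),\dots,\varphi(j)$ has no repeated value and rises only in steps of $1$, so after a decrease it stays below all of its earlier values. Two decreases would give $\varphi(j)\le\varphi(i)-2$, so there is at most one. Thus $\varphi$ is a translation on some $\ell$ consecutive vertices.

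In both cases these vertices include every residue. So~\eqref{eq-decoder}, with the symmetry of $D$ if the map is decreasing, shows that the map $i\mapsto s\pm i$ is an isomorphism from $X$ to the target. Undoing the reversal, if there was one, gives the required automorphism.
\end{proof}

Let $[a,b]$ be an $X$-segment in a graph, and let $v$ be a vertex outside it. We say that $v$ has a \emph{defect} at the position $i\in[a,b-p]$ if $v$ distinguishes $i$ from $i+p$. It \emph{continues the segment to the right} if it has the same neighbours in $[a,b]$ as $b+1$ has in $X$. Such a vertex has exactly one defect, at $b-p$. Continuing to the left is defined using $a-1$, and gives exactly one defect, at $a$.

An \emph{anchored $X$-segment} is a graph consisting of an $X$-segment $[a,b]$ with $b-a\ge p+3$ and at most four further vertices, its \emph{anchors}, subject to the following conditions.
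\begin{enumerate}
\item[(A1)] The anchors have no defects except at $a$, $a+1$, $b-p-1$, and $b-p$.
\item[(A2)] Some anchor has a defect at $b-p-1$ or $b-p$. If only one anchor does, then it does not continue the segment to the right.
\item[(A3)] Some anchor has a defect at $a$ or $a+1$. If only one anchor does, then it does not continue the segment to the left.
\end{enumerate}
Its \emph{length} is $b-a+1$. For example, when $X$ is a path, a long cycle is an anchored segment with one anchor, and a long path with two leaves added at each end is an anchored segment with four.

\begin{proposition}
\label{prop-anchored}
For every periodic coil $X$ and all sufficiently large $n$, no anchored $X$-segment of length $n$ embeds in an anchored $X$-segment of length at least $5n$.
\end{proposition}
\begin{proof}
Suppose that $\varphi$ is such an embedding of $G$ in $G'$, and let the two segments be $[a,b]$ and $[a',b']$. At most four vertices are mapped to anchors. So, for large $n$, Proposition~\ref{prop-rigid} gives an interval $J\subseteq[a,b]$ of $2p+5$ vertices on which $\varphi$ agrees with an automorphism $i\mapsto s\pm i$ of $X$. Renaming the segment of $G'$ by this automorphism leaves $G'$ an anchored $X$-segment, so we may assume that $\varphi$ is the identity on $J$. By the assumption on lengths, $b'\ge b+2n$ or $a'\le a-2n$. By symmetry we assume the former.

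Let $j$ be the least element of $J$. Condition (A1) for $G'$ and Observation~\ref{obs-twins} give the following fact.
\begin{itemize}
\item[($*$)] If $i$ and $i'$ are congruent and $j+2\le i<i'\le b+n+1$, then every vertex of $G'$ that distinguishes them lies in $[i-1,i'+1]$.
\end{itemize}
We deduce that $\varphi$ is the identity on $[j,b]$. Indeed, suppose that $i\le b$ lies beyond $J$ and that $\varphi$ is the identity on $[j,i-1]$. As $i$ distinguishes $i-p-1$ from $i-1$, its image lies in $[i-p-2,i]$, and only $i$ is still available there.

Now let $v$ be an anchor of $G$ with a defect at $b-p-1$ or $b-p$. By ($*$), the only available image for $v$ is $b+1$. So $v$ is the only such anchor, and by (A2) there is a vertex $y\in[a,b]$ whose adjacency to $v$ differs from its adjacency to $b+1$ in $X$. Necessarily $y<j$, so $y$ distinguishes $v$ from $b+1-p$. Applying ($*$) to $b+1-p$ and $b+1$ shows that $\varphi(y)=b+2$.

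We may therefore redefine $y$ to be the greatest vertex of $[a,j-1]$ whose image lies in $[b+1,\,b+2+y-a]$. Let $y'\in[b-p+1,b]$ be congruent to $\varphi(y)$. The vertices $y+1$ and $y+1+p$ are both less than $y'-1$, so they are distinguished by $y$ and not by $y'$. Hence one of them, say $z$, distinguishes $y$ from $y'$. By ($*$), we have $\varphi(z)\in[y'-1,\varphi(y)+1]$. This rules out $z\ge j$, since then $\varphi(z)=z<y'-1$. Thus $y<z<j$, and because the vertices of $[j,b]$ are their own images,
\[
b+1\le\varphi(z)\le\varphi(y)+1\le b+2+z-a.
\]
This contradicts the choice of $y$.
\end{proof}

One half of Theorem~\ref{thm-main} follows.

\begin{corollary}
\label{cor-antichain}
If a class contains arbitrarily long anchored segments of a periodic $k$-coil, then it contains an infinite antichain of linear clique-width at most $k+6$.
\end{corollary}
\begin{proof}
Choose anchored segments, the first sufficiently long and each at least five times as long as the one before. These form an antichain by Proposition~\ref{prop-anchored}. To build one of them, insert the anchors with private labels and then insert the segment from left to right. One label is needed for the new vertex, one for its predecessor, and $k$ to record the letters of the earlier vertices.
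\end{proof}

\section{Structural Tools}

The converse requires rank-decompositions, a criterion for labelled wqo, and some standard facts from logic. We take these in turn.

For a graph on the vertex set $V$, let $A[S,T]$ be the submatrix of its adjacency matrix with rows $S$ and columns $T$, and let $\rho(S)$ be the rank of $A[S,V\setminus S]$ over $\F$. A \emph{rank-decomposition} is a rooted binary tree whose nodes are subsets of $V$: the root is $V$, the leaves are the singletons, and every other node is the disjoint union of its two children. Its width is the greatest value of $\rho$ on a node, and the \emph{rank-width} is the least possible width. Oum and Seymour~\cite{OS} showed that a graph of rank-width $r$ has clique-width between $r$ and $2^{r+1}$.

A rank-decomposition is \emph{linked} if, for all nodes $S\subseteq S'$, the minimum of $\rho(Z)$ over all sets with $S\subseteq Z\subseteq S'$ is attained at a node. The following is the rooted form of a result on symmetric submodular functions, applied to $\rho$ as in Oum~\cite{Oum}.

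\begin{theorem}[Geelen, Gerards, and Whittle~{\cite[Theorem 2.1]{GGW}}]
\label{thm-linked}
Every graph of rank-width at most $w$ has a linked rank-decomposition of width at most $w$.
\end{theorem}

Call two nodes $S\subsetneq S'$ \emph{aligned} if $\rho(S)=\rho(S')$ and no node between them has a smaller value of $\rho$. Let $S^+$ denote the nearest ancestor of $S$ that is aligned with it, if there is one. We call $S$ \emph{loose} if $S^+$ exists and $A[S,V\setminus S^+]$ has rank less than $\rho(S)$.

\begin{lemma}
\label{lem-loose}
Let $G$ have a linked rank-decomposition of width at most $w$, and suppose that no $4^w$-coil with $N$ vertices embeds in $G$. Then for every node $S$, the number of loose nodes among $S,S^+,S^{++},\dots$ is bounded by a function of $w$ and $N$.
\end{lemma}
\begin{proof}
Let $S_0\subsetneq S_1\subsetneq\cdots$ be the loose nodes in this chain, and let $r$ be their common value of $\rho$. Factor $A[S_i,V\setminus S_i]=P_iQ_i$, where $P_i$ has $r$ independent columns and $Q_i$ has $r$ independent rows. For $i<j$, the columns of $A[S_i,V\setminus S_j]$ lie in the column space of $P_i$, and its rows lie in the row space of $Q_j$. Hence
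\[
A[S_i,V\setminus S_j]=P_iM_{ij}Q_j
\]
for an $r\times r$ matrix $M_{ij}$ of the same rank. That rank is less than $r$, because $S_i$ is loose and $S_j\supseteq S_i^+$. If there are enough loose nodes, Ramsey's theorem gives $N+1$ of them, which we rename $S_0,\dots,S_N$, for which every $M_{ij}$ is the same matrix $M$.

Define layers $L_0=S_0$, $L_i=S_i\setminus S_{i-1}$ for $1\le i\le N$, and $L_{N+1}=V\setminus S_N$. For $u\in L_i$, let $x(u)$ be the row of $P_i$ at $u$ and let $y(u)$ be the column of $Q_{i-1}$ at $u$, using the zero vector where the matrix is undefined. Then $A(u,v)=x(u)My(v)$ whenever $u\in L_i$, $v\in L_j$, and $j\ge i+2$.

For distinct vertices, draw an arc $v\to u$ if $A(u,v)\ne x(u)My(v)$. Thus an arc descends by at most one layer. Let $Z$ be the set of vertices from which $L_0$ can be reached, including $L_0$ itself. No arc enters $Z$, so $\rho(Z)$ is at most the rank of $M$, which is less than $r$. The nodes $S_0$ and $S_N$ are aligned and the decomposition is linked, so $Z\not\subseteq S_N$.

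There is therefore a directed path from $L_{N+1}$ to $L_0$. Let $v_n\to\cdots\to v_1$ be a shortest one, and note that $n>N$. For $i<j$ there is an arc $v_j\to v_i$ precisely when $j=i+1$. So $v_1,\dots,v_n$ induce a coil in which $v_i$ has the letter $(x(v_i),y(v_i))$. There are at most $4^w$ such letters, a contradiction.
\end{proof}

The next result is a version of the theorem of Dumas and Lopez~\cite{DL} that the obstructions to labelled wqo in bounded clique-width are path-like. We need this explicit form, so we give a proof. Its last step is the lemma on trees of Robertson and Seymour~\cite{RS}, used much as in~\cite{GGW}.

\begin{proposition}
\label{prop-labelled}
For all $w$ and $N$, the graphs of rank-width at most $w$ in which no $4^w$-coil with $N$ vertices embeds are labelled wqo.
\end{proposition}
\begin{proof}
Take any sequence of such graphs, labelled from a wqo set, and give each a linked rank-decomposition of width at most $w$. We consider the nodes of all these decompositions together. The \emph{level} of a node $S$ is the pair consisting of $\rho(S)$ and the number of loose nodes among $S,S^+,S^{++},\dots$. By Lemma~\ref{lem-loose} there are finitely many levels. Order them lexicographically and number them $1,\dots,h$.

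Working down from the roots, assign to each node $S$ a list $B(S)$ of $\rho(S)$ vertices outside $S$ whose columns span the column space of $A[S,V\setminus S]$. If $S^+$ exists and $S$ is not loose, then $B(S^+)$ has this property for $S$, and we take $B(S)=B(S^+)$. The \emph{colour} of a vertex in $S$ is its vector of adjacencies to $B(S)$, and it determines all of the vertex's neighbours outside $S$.

Write $S\preceq S'$ if $\rho(S)=\rho(S')$ and the subgraph induced by $S$ has an embedding in the subgraph induced by $S'$ that preserves colours and respects labels. Call a set of nodes \emph{good} if it is wqo under $\preceq$. The leaves form a good set, and we must show that the roots do. We use two facts.
\begin{enumerate}
\item[(1)] If $S\subsetneq S'$ have the same level and no node between them has a lower level, then $S\preceq S'$. Indeed, the two nodes are aligned, and none of $S,S^+,\dots$ before $S'$ is loose, so $B(S)=B(S')$.
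\item[(2)] The nodes whose two children lie in a given good set form a good set. Indeed, the colour of a vertex in a node is a function of its colour in the child containing it, and adjacency between the two children is a function of the colours there. There are finitely many choices for these functions, and a product of two wqo sets is wqo.
\end{enumerate}

For a set $\W$ of nodes, let $\W_\ell$ be the smallest set that includes $\W$ and contains every node of level at least $\ell$ whose two children it contains. We prove by downward induction on $\ell$ that $\W_\ell$ is good whenever $\W$ is. The case $\ell=h+1$ is trivial, and the case $\ell=1$, applied to the leaves, proves the proposition.

Let $\A$ be the set of nodes of level $\ell$ in $\W_\ell\setminus\W$. Since $\W_\ell=(\W\cup\A)_{\ell+1}$, it suffices to show that $\A$ is good. Suppose not. Following Nash-Williams, choose a bad sequence $S_1,S_2,\dots$ in $\A$, that is, one with $S_i\not\preceq S_j$ for all $i<j$, making each $|S_i|$ in turn as small as possible. Let $\B$ consist of the members of $\A$ that are proper descendants of some $S_i$ with no node of level below $\ell$ in between.

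The set $\B$ is good. For otherwise it has a bad sequence $T_1,T_2,\dots$, where $T_t$ arises from $S_{f(t)}$, and by discarding initial terms we may assume that $f(1)$ is the least value of $f$. By (1) we have $T_t\preceq S_{f(t)}$. So $S_1,\dots,S_{f(1)-1},T_1,T_2,\dots$ is bad, contrary to the choice of $S_{f(1)}$.

Now the children of every $S_i$ lie in $(\W\cup\B)_{\ell+1}$, which is good by induction. By (2), the sequence $S_1,S_2,\dots$ cannot be bad.
\end{proof}

We turn to definable classes, for which Courcelle and Engelfriet~\cite{CE} is a general reference. Fix a decoder and a graph on $t$ extra vertices. A word over $\Sigma\times\{0,1\}^t$ describes a coil together with these extra vertices, the last $t$ coordinates marking their neighbours. Adjacency in this graph is first-order definable in the word. Hence, by backwards translation and the B\"uchi--Elgot--Trakhtenbrot theorem, the words describing graphs of a definable class form a regular language, and an automaton for it can be computed from the defining sentence.

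\begin{proposition}
\label{prop-effective}
Let $\C$ be a class given by a CMSO sentence.
\begin{enumerate}
\item[(a)] Given a periodic coil $X$, one can decide whether $\C$ contains arbitrarily long anchored $X$-segments.
\item[(b)] Given $w$, one can decide whether $\C$ has rank-width at most $w$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), there are finitely many choices for the residue of $a$ and for the graph induced by the anchors. For each of them, being an anchored $X$-segment is a regular condition on the describing word. It remains to test finitely many regular languages for finiteness.

For (b), deleting a vertex lowers rank-width by at most $1$. So if $\C$ has a graph of rank-width greater than $w$, then it has one of rank-width $w+1$, and thus of clique-width at most $2^{w+2}$. Courcelle and Oum~\cite{CO} give a computable CMSO sentence expressing that the rank-width is at most $w$. Finally, it is decidable whether a CMSO sentence has a model of clique-width at most a given integer~\cite{CE}.
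\end{proof}

\section{The Converse Half of Theorem~\ref{thm-main}}
\label{sec-converse}

We now show that anchored segments are the only obstructions. In their absence, every long coil contains a long periodic segment, and that segment leads to a free end. Cutting back all of these ends leaves graphs to which Proposition~\ref{prop-labelled} applies, and the lengths removed can be stored as labels. The first step is periodicity.

\begin{proposition}
\label{prop-periodic}
Given a definable class $\C$ and an integer $k$, one can compute either a periodic $k$-coil $X$ such that $\C$ contains arbitrarily long anchored $X$-segments, or integers $p\ge2$ and $s$ with the following properties.
\begin{enumerate}
\item[(i)] For every $n$, each $k$-coil in $\C$ with more than $s(n+1)$ vertices contains an $n$-vertex segment of a periodic $k$-coil of period $p$.
\item[(ii)] In a graph of $\C$, a vertex outside a segment of a periodic $k$-coil of period $p$ has at most $s(p+1)$ defects on that segment.
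\end{enumerate}
\end{proposition}
\begin{proof}
Fix a decoder $D$ on an alphabet $\Sigma$ of size $k$. A word over $\Sigma\times\{0,1\}$ describes a coil with one extra vertex $h$. Construct a deterministic automaton for the words describing graphs of $\C$, and discard the states that lie on no accepting run. Because $\C$ is hereditary, every word read along a walk in this automaton describes a graph of $\C$.

Consider a strongly connected component that contains a transition. Choose a base state in it, and a closed walk at that state which uses every transition of the component and reads a word $x$ of length at least $2$. Let $\Lambda\subseteq\Sigma$ be the set of first coordinates occurring in $x$. The \emph{row}, \emph{column}, and \emph{bit} of a letter $(c,\varepsilon)$ are the functions $D(c,\cdot)$ and $D(\cdot,c)$ on $\Lambda$, and the value $\varepsilon$. Two letters are \emph{equivalent} if all three agree. Call the component \emph{periodic} if every walk in it from the base state reads a word that is equivalent, letter by letter, to a prefix of $xxx\cdots$. This is an inclusion of regular languages, so it can be tested.

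Suppose that some component is not periodic. Extend an offending walk to a closed walk, reading $y$. After replacing $x$ and $y$ by powers, they have the same length $q$ and are not equivalent. Let $X$ be the periodic coil of period $q$ defined by the first coordinates of $x$. For large $n$, consider the graph of $\C$ described by
\[
x^3\,y\,x^n\,y\,x^3.
\]
Let $[a,b]$ be the maximal interval containing the factor $x^n$ on which this word is equivalent to the periodic extension of $x^n$. This is an $X$-segment, and $a-1$ and $b+1$ lie in the two copies of $y$. No vertex other than $a-1$ and $b+1$ has a defect on it. Compare the letter at $b+1$ with the letter predicted by the periodic extension.
\begin{itemize}
\item If their columns differ, take $b+1$ as an anchor. It has a defect at the last position and does not continue the segment.
\item If their columns agree but their rows differ at $d\in\Lambda$, add $b+1$ to the segment. Take as anchors two vertices with first coordinate $d$ from the last two copies of $x$. Both distinguish $b+1-q$ from $b+1$.
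\item If only their bits differ, add $b+1$ to the segment and take $h$ and $b+2$ as anchors. Again both distinguish $b+1-q$ from $b+1$.
\end{itemize}
Treat $a-1$ in the same way, exchanging rows and columns. A vertex added on the right has the predicted column, and one added on the left has the predicted row, so we still have an $X$-segment. The anchors have defects only at its first and last positions. We have therefore found arbitrarily long anchored $X$-segments in $\C$.

Otherwise every component is periodic, for each of the finitely many decoders on $\Sigma$. Let $s$ bound the number of states of all these automata, and let $p\ge2$ be a common multiple of the lengths of all the words $x$. An accepted word splits into at most $s$ pieces, separated by single letters, each piece being read within one component. A nonempty piece is equivalent to a factor of the relevant word $xxx\cdots$. It therefore describes a segment of a periodic $k$-coil of period $p$ on which $h$ has no defect.

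For (i), let the first vertex of the given coil serve as $h$ and take a longest piece. For (ii), let the outside vertex serve as $h$. If it has a defect at $i$, then $[i,i+p]$ contains one of the separating letters, and this happens for at most $s(p+1)$ values of $i$.
\end{proof}

Let $\X$ denote the finite set of periodic $k$-coils of period $p$, which is closed under shifts and reversal. From here to the end of Proposition~\ref{prop-wqo}, we assume the following.
\begin{itemize}
\item[(H)] The class $\C$ has rank-width at most $w$, and (i) and (ii) hold for $k=4^w$ and the integers $p$ and $s$. Moreover, there is an $N\ge4$ such that, for every $X\in\X$, all anchored $X$-segments in $\C$ have length less than $N$.
\end{itemize}
From now on, a \emph{segment} is an $X$-segment for some $X\in\X$.

A \emph{tail} of a graph is a segment $T=(t_1,\dots,t_\ell)$, inducing the interval $[1,\ell]$ of some $X\in\X$, on which outside vertices have no defects except possibly at the first position. We call $t_1$ its \emph{root}. By Observation~\ref{obs-twins}, every suffix of a tail is a tail. Also, if $2\le i<i'$ are congruent, then only $t_{i-1},\dots,t_{i'+1}$ can distinguish $t_i$ from $t_{i'}$.

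\begin{lemma}
\label{lem-tail}
There is a constant $M$ such that every $n$-vertex segment in a graph of $\C$ includes at least $(n-M)/2$ consecutive vertices of some tail.
\end{lemma}
\begin{proof}
Extend the segment to a segment $[a,b]$ that no vertex continues in either direction. By (ii), each outside vertex has at most $c=s(p+1)$ defects on it.

Suppose that a vertex $v$ has successive defects $i<j$ with $j-i\ge N$. Having two defects on $[i,j+p]$, it continues that segment in neither direction. So $[i,j+p]$ and $v$ form an anchored segment, contrary to (H). Any two defects of one vertex therefore differ by less than $cN$.

Next suppose that two defects differ by at least $(2c+1)N$. They then belong to distinct vertices $u$ and $v$, and the last defect $i$ of $u$ and the first defect $j$ of $v$ satisfy $j-i\ge N$. Consider the segment
\[
[\max(a,i-1),\ \min(b,j+p+1)]
\]
with anchors $u$ and $v$. Condition (A1) holds. If $j<b-p$, then $v$ has a defect at the second last position, so it does not continue this segment to the right. If $j=b-p$, then $v$ has no other defect on $[a,b]$, so it could continue the shorter segment only by continuing $[a,b]$, which it does not. This proves (A2), and (A3) is symmetric. Again we contradict (H).

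Thus one subinterval of $[a,b]$ with at most $M=(2c+1)N+p$ vertices contains both $i$ and $i+p$ for every defect $i$. Removing it leaves at most two intervals. Each of them is a tail when read away from the removed part, and one contains at least $(n-M)/2$ vertices of the original segment.
\end{proof}

To shorten many tails at once, we need to know how they can overlap. Call a tail \emph{long} if it has at least $p(p+5)$ vertices, and put $e=(p^2+1)(p+1)$.

\begin{lemma}
\label{lem-overlap}
Let $S$ and $T$ be intersecting tails of a graph. If $T$ is long and its root is not in $S$, then $|S\setminus T|\le e$.
\end{lemma}
\begin{proof}
Write $S=(s_1,\dots,s_\ell)$ and $J=\{j: s_j\in T\}$. For $j\in J$, the \emph{mates} of $s_j$ are the non-root vertices of $T$ whose indices in $T$ are congruent to that of $s_j$. There are at least $p+4$ mates, including $s_j$ itself, and no vertex outside $T$ distinguishes two of them.

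Suppose that $j\in J$ and $j+1+p\le\ell$, but that neither $j+1$ nor $j+1+p$ lies in $J$. As $s_j$ distinguishes $s_{j+1}$ from $s_{j+1+p}$, so does each of its mates. But $S$ is a tail, so at most $p+3$ vertices distinguish this pair, a contradiction. In the same way, if $j\in J$ and $j-1-p\ge2$, then $j-1$ or $j-1-p$ lies in $J$. Since $J$ is nonempty, every maximal interval of $[1,\ell]\setminus J$ has at most $p+1$ elements.

Now classify the elements $j\in J$ by the residue of $j$ and the residue of the index of $s_j$ in $T$. If $j<j'<\ell$ belong to the same class, then $s_{j'+1}$ distinguishes two mates, so $j'+1\in J$. Hence at most $p^2$ elements of $J$ are followed by an element of $[1,\ell]\setminus J$. The latter set thus has at most $p^2+1$ maximal intervals.
\end{proof}

In each graph $G\in\C$, select disjoint long tails greedily: at each step take a longest one that is disjoint from those already selected, until none remains. Then every long tail of $G$ meets a selected tail that is at least as long as it is.

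\begin{lemma}
\label{lem-selected}
For every $b$ there is an $n(b)>b$ such that, in every graph of $\C$, each segment with at least $n(b)$ vertices has more than $b$ vertices in a single selected tail.
\end{lemma}
\begin{proof}
Let $z=2b+e+p(p+5)$. By Lemma~\ref{lem-tail}, and after passing to a suffix, a sufficiently long segment $Z$ contains the first $z$ vertices of a tail $T=(t_1,t_2,\dots)$. Suppose that no selected tail has more than $b$ vertices in $Z$.

The suffix of $T$ with root $t_{b+1}$ is long, so it meets a selected tail $S$ with $|S|\ge|T|-b$. Some $t_i$ with $i\le b+1$ is not in $S$. Applying Lemma~\ref{lem-overlap} to $S$ and the suffix with root $t_i$ gives $|S\setminus T|\le e$. Therefore $S$ omits at most $b+e$ vertices of $T$. It consequently has at least $z-b-e>b$ vertices in $Z$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop-wqo}
Under assumption (H), the class $\C$ is wqo.
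\end{proposition}
\begin{proof}
Put $L=n((p+1)^2)$. For $G\in\C$, form $G^\circ$ by deleting from each selected tail all vertices after the first $L$. If a selected tail $T=(t_1,t_2,\dots)$ has at least $L$ vertices, call $t_1,\dots,t_L$ its \emph{stub}. Label the vertex $t_i$ of the stub by $(X,i,|T|)$, where $X\in\X$ is the periodic coil of $T$. Two such labels are comparable when their first two entries agree, and are then ordered by the third. Give all other vertices one further label, comparable only with itself. These labels form a wqo set.

No selected tail has more than $L$ vertices in $G^\circ$. So by Lemma~\ref{lem-selected}, $G^\circ$ has no segment with $n(L)$ vertices, and by (i) the $k$-coils that embed in $G^\circ$ have bounded size. Proposition~\ref{prop-labelled} now shows that the labelled graphs $G^\circ$ are wqo. It remains to prove that every label-respecting embedding $\varphi$ of $G^\circ$ in $H^\circ$ extends to an embedding of $G$ in $H$.

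We first show that $\varphi$ maps each stub onto a stub. Let $t_1,\dots,t_L$ be the stub of $T$. Its image is an $L$-vertex segment of $H$, so it has more than $(p+1)^2$ vertices in one selected tail $R=(r_1,r_2,\dots)$. Let $U=\{i:\varphi(t_i)\in R\}$. The labels show that $R$ has the same periodic coil as $T$, that $|R|\ge|T|$, and that $\varphi(t_i)=r_i$ for $i\in U$.

If $2\le i<i'$ are congruent elements of $U$, then the images of $t_{i-1}$ and, when $i'<L$, of $t_{i'+1}$ distinguish $r_i$ from $r_{i'}$. Since $R$ is a tail, we get
\begin{equation}
\label{eq-spread}
i-1\in U,\qquad\text{and}\qquad i'+1\in U\ \text{ if $i'<L$.}
\end{equation}
Thus every maximal interval of $U\setminus\{1\}$ ends either at $L$ or at the least element of its residue class in $U\setminus\{1\}$. There are at most $p+1$ such intervals, so one of them has at least $p+1$ elements. By~\eqref{eq-spread}, such an interval spreads in both directions, and $U=[1,L]$ as claimed.

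Now extend $\varphi$ by sending $t_i$ to $r_i$ for $L<i\le|T|$, and do the same for every stub. Distinct stubs have distinct images, so the extended map is injective, and it sends vertices outside $T$ to vertices outside $R$. It preserves adjacency within $T$, because $T$ and $R$ have the same periodic coil.

Finally, consider two vertices that do not lie in a common selected tail. If one of them is a deleted vertex $t_i$, replace it by $t_{i'}$, where $i'\in[2,L]$ is congruent to $i$. This changes neither their adjacency nor the adjacency of their images, because $T$ and $R$ are tails. After at most two such replacements both vertices lie in $G^\circ$, where $\varphi$ is known to preserve adjacency. So the extension embeds $G$ in $H$.
\end{proof}

Both theorems of the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Condition (a) implies (b) trivially, and implies (c) by Corollary~\ref{cor-antichain}. Conversely, suppose that (b) or (c) holds, and put $k=4^w$. Then there is no periodic $k$-coil with arbitrarily long anchored segments in $\C$; in case (b) this follows from Corollary~\ref{cor-antichain}. Proposition~\ref{prop-periodic} therefore supplies $p$ and $s$. As $\X$ is finite and $\C$ has rank-width at most $w$, assumption (H) holds. Proposition~\ref{prop-wqo} gives (a).
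\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-decide}]
Apply Proposition~\ref{prop-effective}(b) for $w=0,1,2,\dots$ until a bound $w$ on the rank-width of the class is found. Then apply Proposition~\ref{prop-periodic} with $k=4^w$. If it returns a periodic coil, the class is not wqo by Corollary~\ref{cor-antichain}. If it returns $p$ and $s$, apply Proposition~\ref{prop-effective}(a) to each of the finitely many members of $\X$. If one of them has arbitrarily long anchored segments in the class, then again the class is not wqo. Otherwise (H) holds, and the class is wqo by Proposition~\ref{prop-wqo}.
\end{proof}

\end{document}
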